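\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\HH}{\mathfrak H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Algebraic curves with dense or equidistributed CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real algebraic curves in the upper half plane on which
CM points are dense, and those on which they are equidistributed for
hyperbolic length. This answers a question of Ross and Xue.
\end{abstract}
\maketitle

\section{Introduction}

Let $\HH$ be the upper half plane, with coordinate $\tau=x+iy$ and line
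element $ds=|d\tau|/y$. A \emph{CM point} of discriminant $D$ is the
root in $\HH$ of a polynomial $aX^2+bX+c$ with coprime integer
coefficients and $D=b^2-4ac<0$. Duke \cite{Duke} proved that the CM
points of fundamental discriminant $D\to-\infty$ become equidistributed
for hyperbolic area. Aiken, Ross, Shvydkoy and Xue \cite{ARSX} found a
one-dimensional counterpart on the boundary of the standard fundamental
domain. Ross and Xue \cite{RX} then showed that on every rational
geodesic the CM points with $|D|\le\Delta$ become equidistributed for
$ds$ as $\Delta\to\infty$, and they noticed that the same holds on the
line $y=1$. In the last section of \cite{RX} they pose, as an analogue
of the Andr\'e--Oort conjecture, the problem of classifying all
algebraic curves in $\HH$ which contain a dense, or an equidistributed,
set of CM points.

Here we treat both parts of the problem. An \emph{arc} is the image of
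a compact interval of positive length under a real analytic embedding
into $\HH$. It is \emph{algebraic} if a nonzero real polynomial in
$x,y$ vanishes on it. Apart from finitely many points, every real
algebraic curve in $\HH$ is a union of such arcs. Let $\ell(\gamma)$ be
the hyperbolic length of an arc $\gamma$, and $N(\gamma,\Delta)$ the
number of CM points on it with $|D|\le\Delta$. We say that CM points are
\emph{equidistributed} on $\gamma$ if $\gamma$ contains infinitely many
of them and
$$\lim_{\Delta\to\infty}\frac{N(\gamma',\Delta)}{N(\gamma,\Delta)}
=\frac{\ell(\gamma')}{\ell(\gamma)}
\qquad\text{for every subarc }\gamma'\subset\gamma .$$

Put $Q(a,b,c)=4ac-b^2$, and let $\Omega\subset\PP^2$ be the conic
$Q=0$. The map
$$\kappa(\tau)=(1:-2x:x^2+y^2)$$
identifies $\HH$ with Klein's disc $\{Q>0\}\subset\PP^2(\RR)$, and CM
points with the rational points of that disc. For an algebraic arc
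$\gamma$ we write $\Gamma$ for the Zariski closure of $\kappa(\gamma)$,
$d$ for the degree of $\Gamma$, and $C$ for its normalization. If $C$
has genus zero, we give the map $\PP^1\cong C\to\Gamma$ by a triple
$v(t)$ of real polynomials of maximal degree $d$ without common zero,
and we put $q(t)=Q(v(t))$.

\begin{Thm}\label{dense}
For an algebraic arc $\gamma$ the following are equivalent.
\par\noindent {\rm (a)} $\gamma$ contains infinitely many CM points.
\par\noindent {\rm (b)} CM points are dense in $\gamma$.
\par\noindent {\rm (c)} $\Gamma$ is defined over $\QQ$, and either
$C\cong\PP^1$ over $\QQ$, or $C$ is an elliptic curve over $\QQ$ of
rank $r\ge1$ with a rational point on the component of $C(\RR)$ which
contains $\gamma$.
\par\noindent
If they hold, there is a constant $c_0>0$ such that for every subarc
$\gamma'$
$$N(\gamma',\Delta)\sim
\begin{cases}
\displaystyle c_0\,\Delta^{1/d}\int_{\gamma'}q(t)^{-1/d}\,|dt|
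 &\text{in genus zero},\\[2ex]
\displaystyle c_0\,(\log\Delta)^{r/2}\int_{\gamma'}|\omega|
 &\text{in genus one},
\end{cases}$$
where $\omega$ is a nonzero holomorphic differential on $C$.
\end{Thm}

This follows in \S3 from Faltings' theorem and standard counting
arguments. The main work, done in \S4, is to decide when the limit
measure is hyperbolic length. To state the answer, let a bar denote
conjugation of the coefficients of a polynomial or rational function.
For $m\ge1$ and $A\in\CC[t]$ of degree at most $2$, define the real
vector space
$$V_m(A)=\{P\in\CC[t]:\ \deg P\le 2m,\ \ AP'-mA'P=\bar P\}.$$
If $z\in C(\CC)$ maps to a point of $\Omega$, let $k_z$ be the
intersection multiplicity of the branch $z$ with $\Omega$, and $h_z$
its intersection multiplicity with the tangent line to $\Omega$ at that
point.

\begin{Thm}\label{equi}
Let $\gamma$ be an algebraic arc satisfying the conditions of Theorem
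\ref{dense}. Then CM points are equidistributed on $\gamma$ if and only
if one of the following holds.
\par\noindent {\rm (i)} $\gamma$ lies on a Euclidean line or circle.
\par\noindent {\rm (ii)} For some $m\ge1$, a $PSL_2(\RR)$-translate of
$\gamma$ lies on the curve
$$\Pi_m:\quad \tau=2m\int_0^t(1+u^2)^{m-1}\,du+i(1+t^2)^m
\qquad(t\in\RR).$$
{\rm (iii)} $\gamma$ lies on a closed curve $\tau=P(t)/S(t)$,
$t\in\PP^1(\RR)$. Here $P,S$ are $\RR$-linearly independent elements of
$V_m(A)$, for some $m\ge1$ and some quadratic $A$ such that $A\bar A$
has four distinct roots.
\par\noindent {\rm (iv)} $C$ has genus one, and $h_z\ge k_z+2$ for
every $z\in C(\CC)$ above $\Omega$.
\par\noindent
In {\rm (ii)} and {\rm (iii)} the curve $C$ has genus zero and $d=4m$.
\end{Thm}

Each $\Pi_m$ is defined over $\QQ$, so equidistribution occurs on
curves of unbounded degree. The first of them is the parabola
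$y=1+x^2/4$. Geodesics are singled out by the following property.

\begin{Cor}\label{fields}
Suppose that CM points are equidistributed on an algebraic arc
$\gamma$. Then they generate infinitely many different quadratic fields
if and only if $\gamma$ lies on a geodesic.
\end{Cor}

For curves which are algebraic in the $j$-plane instead of $\HH$ the
situation is different. Tamiozzo \cite{Tam} showed that an irreducible
real curve containing infinitely many singular moduli contains the image
of a special geodesic. The curves in (iii) and (iv) are hyperbolic
relatives of Serret's plane curves \cite{Serret}, whose length is an
elliptic integral of the first kind. We study them by extending $ds^2$
to a meromorphic quadratic differential, as Langer \cite{Langer} does
in the Euclidean plane.

In \S5 we give a recursion formula which determines the polynomials $A$
occurring in (iii), and we show by examples that (iii) and (iv) occur
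over $\QQ$. Condition (iv) is a finite test on $\Gamma$ and not a list
of equations; infinitely many non-isometric curves satisfy it. We do
not determine for which $m\ge2$ a curve of type (iii) can be defined
over $\QQ$.

\section{Preliminaries}

\subsection{The curve attached to an arc}
Let $\gamma$ be an algebraic arc. The analytic functions $x$ and
$x^2+y^2$ on $\gamma$ generate a domain of transcendence degree one
over $\CC$. Hence $\Gamma$ is an irreducible complex curve, and it is
defined over $\RR$. The parametrization of $\gamma$ lifts uniquely to
the normalization, so we may regard $\gamma$ as an arc in $C(\RR)$.

The group $SL_2(\CC)$ acts on binary quadratic forms $(a,b,c)$ with
determinant one and preserves $Q$. It is transitive on $\Omega(\CC)$.
The subgroup $SL_2(\RR)$ is transitive on $\Omega(\RR)$, and it acts on
Klein's disc as it does on $\HH$.

\subsection{Length and curvature}
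Let $f,g$ be the roots of $aX^2+bX+c$; on $\HH$ they are $\tau$ and
its conjugate. In the chart $a=1$ we have
\begin{equation}\label{metric}
ds^2=-\frac{4\,df\,dg}{(f-g)^2}
=\frac{4(dc^2-b\,db\,dc+c\,db^2)}{(4c-b^2)^2}.
\end{equation}
The middle expression is invariant under $SL_2(\CC)$. Thus $ds^2$
extends to a nonzero rational quadratic differential $\Phi$ on $C$,
which can have poles only above $\Omega$.

Let $t$ be a local parameter on $C$. Write $\Phi=\varphi\,dt^2$, and
let $v(t)$ be a local lift to $\CC^3\setminus\{0\}$ of the map
$C\to\PP^2$. The expression
\begin{equation}\label{curv}
K=\frac{\det(v,v',v'')^2}{Q(v)^3\varphi^3}
\end{equation}
does not depend on $t$ or on the lift, so it is a rational function on
$C$. It is unchanged when $v$ is moved by $SL_2(\CC)$. On $\gamma$ we
may take $Q(v)=1$ and $t=s$. The hyperboloid model then shows that $K$
is a fixed nonzero multiple of the square of the geodesic curvature.
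Recall that an arc of constant geodesic curvature lies on a Euclidean
line or circle.

\medskip
The following conventions are used below.
\par\noindent $\bullet$ $F\doteq G$ means that $F/G$ is a nonzero
constant.
\par\noindent $\bullet$ In genus zero, $v$ and $q$ also denote the
binary forms of degrees $d$ and $2d$ in $(u,w)$ obtained by setting
$t=u/w$.
\par\noindent $\bullet$ $L_AP=AP'-mA'P$. If $\deg A\le2$, then $L_A$
preserves the space of polynomials of degree at most $2m$.
\par\noindent $\bullet$ The order of a vector of functions at a point
is the least order of its entries.

\section{Proof of Theorem \ref{dense}}

Clearly (b) implies (a). Assume (a). Then $\Gamma$ is the Zariski
closure of a set of rational points, so it is defined over $\QQ$. Away
from the finitely many singular points of $\Gamma$, the CM points on
$\gamma$ are exactly the points of $C(\QQ)\cap\gamma$. By Faltings'
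theorem \cite{Faltings} a curve with infinitely many rational points has
genus at most one. Together with the Mordell--Weil theorem this gives
(c). It remains to deduce the asymptotic formulas from (c), since they
imply (b).

\medskip\noindent Case I. $C\cong\PP^1$.
\par\noindent
Choose the parameter over $\QQ$ so that $\gamma$ corresponds to a
bounded interval, and take $v$ with integer coefficients. This is
harmless, because the measure $q(u,w)^{-1/d}|w\,du-u\,dw|$ changes by a
constant factor when we rescale $v$ or make a real linear change of
$(u,w)$.

The entries of $v$ have no common zero. Hence the ideal which they
generate in $\mathbb Z[u,w]$ contains $Mu^e$ and $Mw^e$ for some
$M,e\ge1$. For coprime $u,w$, the greatest common divisor $\delta$ of
the entries of $v(u,w)$ therefore divides $M$ and depends only on
$(u,w)$ modulo $M$. The corresponding CM point has
$|D|=q(u,w)/\delta^2$.

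Let $I$ be the interval of $\gamma'$. Fix a class modulo $M$ with
$\gcd(u,w,M)=1$. We must count the coprime pairs of this class in the
region
$$w>0,\qquad u/w\in I,\qquad q(u,w)\le\delta^2\Delta .$$
This is a dilate of a fixed bounded region with piecewise smooth
boundary, and its area is
$\frac12(\delta^2\Delta)^{1/d}\int_Iq(t)^{-1/d}dt$. By M\"obius
inversion the count is asymptotic to the area times
$M^{-2}\prod_{p\nmid M}(1-p^{-2})$. Summing over the classes gives the
first formula.

\medskip\noindent Case II. $C$ is an elliptic curve of rank $r\ge1$.
\par\noindent
Let $\hat h$ be the canonical height attached to the origin, viewed as
a divisor of degree one. The quotient $Q(v)/\|v\|^2$ lies between two
positive constants on $\gamma$. So for $z\in C(\QQ)\cap\gamma$ the
number $\log|D|$ is twice the Weil height of the image of $z$ in
$\PP^2$, up to $O(1)$. That height belongs to a divisor of degree $d$,
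whence
\begin{equation}\label{height}
\log|D|=(2d+o(1))\,\hat h(z)\qquad(\hat h(z)\to\infty);
\end{equation}
see \cite[Part B]{HS}.

Put $B_T=\{z\in C(\QQ):\hat h(z)\le T\}$. Since $\hat h$ is a positive
definite quadratic form on $C(\QQ)\otimes\RR$, we have
$|B_T|\sim c_1T^{r/2}$ with $c_1>0$. For the same reason, $B_T$ and
$B_T+z_0$ differ in $o(|B_T|)$ elements for each fixed $z_0\in C(\QQ)$.

The closure $G$ of $C(\QQ)$ in $C(\RR)$ is an infinite closed subgroup.
It is thus a union of components, and it contains $\gamma$ by (c). Let
$\chi$ be a nontrivial character of $G$, and choose $z_0\in C(\QQ)$
with $\chi(z_0)\neq1$. Then
$$(1-\chi(z_0))\sum_{z\in B_T}\chi(z)=o(|B_T|).$$
By Weyl's criterion $B_T$ becomes equidistributed for the Haar measure
of $G$, which is a multiple of $|\omega|$. With \eqref{height} this
gives the second formula. \qed

\section{Proof of Theorem \ref{equi}}

By Theorem \ref{dense}, CM points are equidistributed on $\gamma$
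exactly when $ds$ is a constant multiple of $q^{-1/d}|dt|$ or of
$|\omega|$ on $\gamma$. By analytic continuation this means
\begin{align}
\varphi^dq^2&\doteq1 &&\text{in genus zero, where }\Phi=\varphi(t)dt^2,
\label{zero}\\
\Phi&\doteq\omega^2 &&\text{in genus one}. \label{one}
\end{align}
These conditions depend only on the real curve $\Gamma$. They are
invariant under $PSL_2(\RR)$ and under real M\"obius changes of $t$. We
begin with two lemmas.

\begin{Lem}\label{local}
Let $z\in C(\CC)$ lie above $\Omega$, and put $h=h_z$, $k=k_z$.
\par\noindent {\rm (i)} $\ord_z\Phi=h-k-2$.
\par\noindent {\rm (ii)} If $h>k$, then $k$ is even. If moreover $z$ is
real, then $Q$ is negative on a punctured neighbourhood of $z$ in
$C(\RR)$.
\par\noindent {\rm (iii)} If $h\le k$, then $K$ is regular at $z$.
\end{Lem}

\begin{proof}
Move the image of $z$ to $(1:0:0)$, by a real transformation if $z$ is
real. Write $v=(1,b,c)$, where $b$ and $c$ vanish at $z$. The tangent
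line is $c=0$, so
$$h=\ord_zc,\qquad k=\ord_z(4c-b^2).$$
Both numbers are finite, because the real curve $\Gamma$ meets Klein's
disc and so is neither $\Omega$ nor one of its tangents.

(i) The roots $f,g$ are nonzero Puiseux series of positive order, with
$fg=c$ and $(f-g)^2=b^2-4c$. Hence $df\,dg$ has order $h-2$, and
\eqref{metric} gives the assertion.

(ii) If $h>k$, then $4c-b^2=-b^2(1+o(1))$ at $z$.

(iii) If $h\le k$, then $2\ord_zb\ge h$. So
$\det(v,v',v'')=b'c''-b''c'$ has order at least $3h/2-3$. By
\eqref{curv} and (i),
$$\ord_zK\ge(3h-6)-3k-3(h-k-2)=0. $$
\end{proof}

\begin{Lem}\label{suff}
The curves in {\rm (i)}, {\rm (ii)} and {\rm (iii)} of Theorem
\ref{equi} have genus zero and satisfy \eqref{zero}. In {\rm (ii)} and
{\rm (iii)} we have $d=4m$. Except for geodesics, every root of the
binary form $q$ has even multiplicity.
\end{Lem}

\begin{proof}
(i) Up to isometry there are four types, with $0<\theta<\pi/2$ and
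$\varrho>0$:
$$\begin{array}{l|c|c|c|c}
 & v & d & q & ds\\ \hline
\text{geodesic} & (1,0,t) & 1 & 4t & dt/2t\\
\text{horocycle} & (1,-2t,1+t^2) & 2 & 4 & dt\\
\text{hypercycle} & (1,-2t\cos\theta,t^2) & 2 & 4t^2\sin^2\theta
 & dt/(t\sin\theta)\\
\text{circle} & (a_+,4t\sinh\varrho,a_-) & 2 & 4(1+t^2)^2
 & 2\sinh\varrho\,dt/(1+t^2)
\end{array}$$
Here $a_\pm=(1+t^2)\cosh\varrho\pm(1-t^2)\sinh\varrho$. The assertions
can be read off from the table.

(ii) On $\Pi_m$ the polynomials $x$ and $x^2+y^2$ have the coprime
degrees $2m-1$ and $4m$. So $v=(1,-2x,x^2+y^2)$ is birational and
$d=4m$. We have $q=4(1+t^2)^{2m}$ and
$d\tau=2m(1+t^2)^{m-1}(1+it)\,dt$. Hence $\varphi=4m^2/(1+t^2)$, which
gives \eqref{zero}.

(iii) Put
\begin{equation}\label{notation}
\psi=(P,S),\qquad\Theta=P\bar S-\bar PS,\qquad W=P'S-PS'.
\end{equation}
By the definition of $V_m(A)$,
\begin{equation}\label{system}
A\psi'=mA'\psi+\bar\psi,\qquad
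\bar A\bar\psi'=m\bar A'\bar\psi+\psi .
\end{equation}
Thus $(P,\bar P)$ and $(S,\bar S)$ solve the same linear system of rank
two. They are independent over $\CC$, since a factor of proportionality
would have to be real. So their determinant $\Theta$ is nonzero, and
\eqref{system} gives
$$\Theta\doteq(A\bar A)^m,\qquad W=-\Theta/A .$$

We show that $\psi$ has no zero. Since $\deg\Theta=4m$, one of $P,S$
has degree $2m$, and a zero of $\psi$ must be a root of $A\bar A$. Let
$t_0$ be a root of $A$. By \eqref{system},
$\bar\psi(t_0)=-mA'(t_0)\psi(t_0)$. So if $\psi$ vanishes at $t_0$ or
at $\bar t_0$, then $\psi$ and $\bar\psi$ both vanish at $t_0$. Suppose
that this happens, and let $j=\ord_{t_0}\psi$. As $\bar A(t_0)\ne0$,
the second equation in \eqref{system} shows that
$\ord_{t_0}\bar\psi=j+1$. The terms of order $j$ in the first equation
then give $j=m$. Hence $\ord_{t_0}\Theta\ge2m+1$, a contradiction.

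It follows that
\begin{equation}\label{vPS}
v=(S\bar S,\,-P\bar S-\bar PS,\,P\bar P),
\end{equation}
the coefficient vector of $(SX-P)(\bar SX-\bar P)$, has degree $4m$ and
no zero. Moreover
\begin{equation}\label{qphi}
Q(v)=-\Theta^2,\qquad ds^2=-\frac{4W\bar W}{\Theta^2}\,dt^2 .
\end{equation}
So $Q(v)\doteq(A\bar A)^{2m}$ and $ds^2=4\,dt^2/(A\bar A)$.

All the assertions follow once we know that the map $\pi:\PP^1\to C$
induced by $v$ has degree one. If $e_t$ is its ramification index at
$t$, then
$$\ord_t\pi^*\Phi+2=e_t\,(\ord_{\pi(t)}\Phi+2).$$
The left side is $1$ at the four roots of $A\bar A$ and $2$ elsewhere.
Hence the poles of $\Phi$ are simple, and $\pi$ is unramified at these
four roots. As $C$ has genus zero, $\Phi$ has at least four poles. They
lie above $\Omega$, so their preimages are roots of $A\bar A$. Therefore
$4\deg\pi\le4$.
\end{proof}

We now prove the theorem. On a curve of genus one, \eqref{one} holds if
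and only if $\Phi$ has no pole. By Lemma \ref{local} (i) this is
condition (iv). In view of Lemma \ref{suff}, it remains to show that a
curve of genus zero satisfying \eqref{zero} is of type (i), (ii) or
(iii).

Put $R=1/\varphi$. Then $R^d\doteq q^2$, so $R$ is a real polynomial of
degree at most $4$, and we regard it as a binary quartic form. The
differential $\Phi=dt^2/R$ has no zero on $\PP^1$. The roots of $R$ are
exactly the points above $\Omega$. At a root $z$ of multiplicity $e$,
Lemma \ref{local} (i) gives
\begin{equation}\label{hk}
k_z=ed/2,\qquad h_z=k_z+2-e .
\end{equation}
There are two cases.

\medskip\noindent Case I. $R$ has no simple root.
\par\noindent
By \eqref{hk} and Lemma \ref{local} (iii), $K$ is regular at the roots
of $R$. It is regular elsewhere because $q$ and $\Phi$ do not vanish
there. So $K$ is constant, and we are in case (i).

\medskip\noindent Case II. $R$ has a simple root.
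\par\noindent
At a simple root we have $h_z>k_z=d/2$. Lemma \ref{local} (ii) shows
that $d=4m$ for an integer $m$. Hence $q\doteq R^{2m}$, and the constant
is positive because $q>0$ on $\gamma$. Thus $q\ge0$ on $\PP^1(\RR)$,
and by Lemma \ref{local} (ii) again no simple root is real. So either
$R$ has four distinct non-real roots, or it has two such roots and a
real double root. In the second event we change the parameter so that
the double root is $\infty$ and $R\doteq1+t^2$. In both events all
finite roots of $R$ are simple and non-real.

On $\gamma$ we have $x=-b/2a$ and $y=\sqrt q/2|a|\doteq R^m/a$.
Therefore $\tau=f(t)$ with $f\in\CC(t)$. Write $f=P/S$ with coprime
polynomials, and use the notation \eqref{notation}. The vector
\eqref{vPS} has no zero and parametrizes $\Gamma$ by the same parameter
$t$. So it is a constant multiple of our $v$, and
$\max(\deg P,\deg S)=2m$. Formula \eqref{qphi} holds for any $P,S$, and
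it now gives
\begin{equation}\label{TW}
\Theta\doteq R^m,\qquad W\bar W\doteq R^{2m-1}.
\end{equation}

We claim that there is a polynomial $A$ with
\begin{equation}\label{claim}
A\bar A\doteq R,\qquad P,S\in V_m(A).
\end{equation}
Let $t_0$ be a finite root of $R$. The nonzero vectors $\psi(t_0)$ and
$\bar\psi(t_0)$ are proportional. Replacing $(P,S)$ by $(-S,P)$ changes
neither $\Theta$ nor $W$, so in computing orders at $t_0$ we may assume
that $S\bar S$ does not vanish there. By \eqref{TW}, $f-\bar f$ has
order $m$ at $t_0$, and so $f'-\bar f'$ has order $m-1$. The orders of
$f'$ and $\bar f'$ add up to $2m-1$, so they are unequal. Hence they
are $m-1$ and $m$ in some order. In other words, $W$ has order $m$ at
one of the points $t_0,\bar t_0$ and order $m-1$ at the other.

Thus $W\doteq\bar AR^{m-1}$ for a polynomial $A$ with
$A\bar A\doteq R$. We scale $A$ so that $W=-\Theta/A$. Since
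$\Theta\ne0$, we can write
$$\psi'=\alpha\psi+\beta\bar\psi\qquad(\alpha,\beta\in\CC(t)).$$
Taking the determinant with $\psi$ gives $\beta=-W/\Theta=1/A$.
Differentiating $\Theta$ gives
$$\alpha+\bar\alpha=\frac{\Theta'}{\Theta}
=m\frac{A'}{A}+m\frac{\bar A'}{\bar A}.$$
Put $\varepsilon=A\alpha-mA'$. These two facts say that
$$L_A\psi-\bar\psi=\varepsilon\psi,\qquad
\varepsilon/A+\bar\varepsilon/\bar A=0 .$$
The entries of $L_A\psi-\bar\psi$ are polynomials of degree at most
$2m$, while $P,S$ are coprime of maximal degree $2m$. So $\varepsilon$
is a constant. As $A$ and $\bar A$ are coprime and nonconstant, the
second equation forces $\varepsilon=0$. This proves \eqref{claim}.

If $R$ has four distinct roots, \eqref{claim} is case (iii). Suppose
that $R\doteq1+t^2$. After replacing $t$ by $-t$ if necessary,
$A=\nu(t+i)$ with $\nu\in\CC^\times$. The coefficient of $t^{2m}$ in
$L_A\psi=\bar\psi$ shows that $|\nu|=1/m$. Multiplying $\psi$ by a
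scalar of modulus one, we can arrange that $\nu=1/m$. For real
polynomials $X,Y$, the condition $X+iY\in V_m(A)$ then reads
$$tX'-Y'=2mX,\qquad X'+tY'=0 .$$
These equations give $(1+t^2)X'=2mtX$. So $V_m(A)$ is spanned over
$\RR$ by $-i$ and
$$P_0=(1+t^2)^m-2mi\int_0^t(1+u^2)^{m-1}du .$$
Hence $f$ is a real M\"obius transform of $iP_0$, which is the
parametrization of $\Pi_m$. The determinant is positive because both
functions take values in $\HH$. This is case (ii), and the theorem is
proved. \qed

\begin{proof}[Proof of Corollary \ref{fields}]
The CM point $(a:b:c)$ generates $\QQ(\sqrt{-Q(a,b,c)})$. We may ignore
the singular points of $\Gamma$, and in genus zero we take $v$ with
integer coefficients.

Suppose that $\gamma$ does not lie on a geodesic. In genus zero, Lemma
\ref{suff} shows that $q$ is a rational constant times a square in
$\QQ[u,w]$, so only one field occurs. In genus one, every $k_z$ is even
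by Lemma \ref{local} (ii). So the double cover of $C$ obtained by
adjoining $\sqrt{-Q/a^2}$ is unramified. By the Chevalley--Weil theorem,
its points above $C(\QQ)$ are all defined over one number field. Hence
only finitely many quadratic fields occur.

On a geodesic, $q$ is a binary quadratic form with distinct roots. It
has a simple root modulo infinitely many primes $p$. For each such $p$,
weak approximation gives a point $u/w$ of $\gamma$ with
$\ord_pq(u,w)=1$. The field of this point is ramified at $p$.
\end{proof}

\section{A recursion formula and some examples}

Let $A=A_2t^2+A_1t+A_0$, and assume that $A\bar A$ has four distinct
roots. Put
$$e_1=\tfrac12|A_1|^2-A_0\bar A_2-A_2\bar A_0,\qquad
e_2=\tfrac1{16}|A_1^2-4A_0A_2|^2 .$$
Let $\lambda_0,\lambda_1$ be the roots of $X^2-e_1X+e_2$, and let
$\lambda_j$ depend only on $j$ modulo $2$. Define $F_m=D_{2m+1}$ by
\begin{equation}\label{rec}
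D_0=D_1=1,\qquad D_{j+1}=D_j-j(2m+1-j)\lambda_jD_{j-1}
\quad(1\le j\le2m).
\end{equation}
This is the recursion for a tridiagonal determinant. Reversing the
order of its rows and columns exchanges $\lambda_0$ and $\lambda_1$, so
$F_m$ is a polynomial in $e_1,e_2$. The first cases are listed in the
appendix.

\begin{Prop}\label{dim}
The space $V_m(A)$ has dimension $2$ if $F_m(e_1,e_2)=0$, and it is
zero otherwise.
\end{Prop}

\begin{proof}
The antilinear map $P\mapsto\overline{L_AP}$ has square
$T=L_{\bar A}L_A$, and its fixed space is $V_m(A)$. So
$\dim_\RR V_m(A)=\dim_\CC\ker(1-T)$. This number is at most $2$,
because $TP=P$ is a differential equation of order two.

In terms of binary forms, $-2L_AP$ is the Jacobian of $A$ and $P$. Also
$e_1,e_2$ are joint invariants of $A$ and $\bar A$. So we may apply an
element of $SL_2(\CC)$ which takes these two coprime forms to
$\alpha t^2+\beta$ and $\alpha't^2+\beta'$. Then we can take
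$\lambda_1=-\alpha\beta'$ and $\lambda_0=-\alpha'\beta$, and
$$L_At^j=j\beta t^{j-1}-(2m-j)\alpha t^{j+1},$$
with a similar formula for $L_{\bar A}$. In particular $T$ preserves
parity.

Let $J$ be the operator equal to $L_A$ on even polynomials and to
$L_{\bar A}$ on odd ones. It is tridiagonal with zero diagonal, and the
product of its two entries linking $t^{j-1}$ and $t^j$ is
$j(2m+1-j)\lambda_j$. Hence
$$\det(1-T\,|\,\text{even})=\det(1-J)=F_m .$$
Exchanging the two parities exchanges $\lambda_0$ and $\lambda_1$, so
$\det(1-T\,|\,\text{odd})=F_m$ as well. The proposition follows.
\end{proof}

\begin{Exm} \underline{A parabola.}\quad
The curve $\Pi_1$ is $\tau=2t+i(1+t^2)$. For $t=u/w$ in lowest terms we
get the primitive form
$$(w^4,\,-4uw^3,\,u^4+6u^2w^2+w^4),\qquad D=-4w^4(u^2+w^2)^2 .$$
The count in \S3 gives, for every arc $\gamma$ of $\Pi_1$,
$$N(\gamma,\Delta)\sim\frac{3}{2\pi^2}
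\Bigl(\frac\Delta4\Bigr)^{1/4}\ell(\gamma).$$
\end{Exm}

\begin{Exm} \underline{Ellipses.}\quad
Let $\alpha\neq\beta$ be positive and $A=\alpha t+\frac i2\beta(1-t^2)$.
Then $\lambda_0,\lambda_1$ are $(\alpha\pm\beta)^2/4$, and
$F_1=1-\alpha^2-\beta^2$. Suppose that $\alpha^2+\beta^2=1$, and put
$$Z_0=1+t^2,\qquad Z_1=\alpha(1-t^2)+2i\beta t .$$
For $m=1$ one finds $L_AZ_0=-\bar Z_1$ and $L_AZ_1=-Z_0$. So
$P=i(Z_0+Z_1)$ and $S=Z_0-Z_1$ form a basis of $V_1(A)$. In the disc
coordinate $(\tau-i)/(\tau+i)=Z_1/Z_0$, the curve $\tau=P/S$ is the
Euclidean ellipse with centre $0$ and semi-axes $\alpha,\beta$. If
$\alpha,\beta$ are rational, say $3/5$ and $4/5$, then every rational
$t$ gives a CM point. So CM points are equidistributed on this ellipse.
\end{Exm}

\begin{Exm} \underline{A quartic of genus one.}\quad
Condition (iv) forces $d\ge h_z\ge4$, and this bound is attained. Put
$$X=\frac{10a-c}{10a+c},\qquad Y=\frac{\sqrt{10}\,b}{10a+c},$$
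so that $\Omega$ is $X^2+Y^2=1$. Let $\Gamma$ be the quartic
$$2Y^2(2+X^2)=X^2(2-3X^2).$$
It is defined over $\QQ$ in the coordinates $a,b,c$. With
$Z=2\sqrt{10}\,Y(2+X^2)/X$, its normalization is the curve of genus one
$$C:\quad Z^2=20(2-3X^2)(2+X^2).$$
On $\Gamma$ we have $1-X^2-Y^2=(2-X^2)^2/(4+2X^2)$. So $C(\RR)$, which
is connected, maps into Klein's disc. Also $k_z=2$ at the four points
$(\pm\sqrt2,\pm i)$, and by B\'ezout's theorem there are no other
points above $\Omega$. On the tangent $Y=i(\sqrt2X-1)$ to $\Omega$ the
equation of $\Gamma$ becomes $(X-\sqrt2)^4=0$. By symmetry $h_z=4$ at
all four points, and (iv) holds.

The map $(X,Z)\mapsto(-15X^2,15XZ/2)$ sends $C$ to the elliptic curve
$\eta^2=\xi(\xi+10)(\xi-30)$. The rational points $(1/2,\pm15/2)$ go to
$(-15/4,\pm225/8)$, which have infinite order by the Nagell--Lutz
theorem. So the difference of these two points of $C$ has infinite
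order. Thus CM points are equidistributed on every arc of this curve,
although their number grows only like a power of $\log\Delta$.
\end{Exm}

\begin{Exm} \underline{An infinite family of genus one.}\quad
For an integer $n\ge1$ put $w=6n^2$ and
$$\sigma=\frac{2w+1}{w^3(w+2)}=\frac{1+12n^2}{432\,n^6(1+3n^2)} .$$
Each factor on the right is a norm from $\QQ(\sqrt{-3})$, so
$\sigma=|\nu|^2$ with $\nu\in\QQ(\sqrt{-3})$. Identify $\HH$ with the
disc $\sigma|\xi|^2<1$ by
$\nu\xi=(\tau-\sqrt{-3})/(\tau+\sqrt{-3})$. The points with
$\xi\in\QQ(\sqrt{-3})$ are CM points. Put $\rho=|\xi|^2$ and
$$B=\sigma\rho^3-3\sigma\rho^2+3\rho-1,\qquad
G=4\rho(1-\sigma\rho)^2-(1-\sigma\rho^2)^2 ,$$
and consider the curve $2(1-\sigma)\operatorname{Re}\xi^3=B$. We have
the identities
$$4(1-\sigma)^2\rho^3-B^2=(\rho-1)^2G,\qquad
2\rho B'-3B=3(\rho-1)(\sigma\rho^2-1).$$
Along the curve they give
$(d\arg\xi)^2=(1-\sigma\rho^2)^2d\rho^2/(4\rho^2G)$, and hence
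\begin{equation}\label{trefoil}
ds^2=\frac{4\sigma|d\xi|^2}{(1-\sigma\rho)^2}=\frac{4\sigma\,d\rho^2}{G}.
\end{equation}

The two classical invariants of the quartic $G$ are $0$ and
$\sigma^2(1-\sigma)^2$. So $3Y^2=G$ is a curve of genus one with $j=0$.
The normalization $E$ of our curve is its cover
$$2(1-\sigma)\xi^3=B+\sqrt{-3}\,(\rho-1)Y .$$
By the first identity, the right side has one triple zero, one triple
pole, and no other zero or pole. So the cover is connected and
unramified. Thus $E$ has genus one and complex multiplication, and
\eqref{trefoil} is holomorphic on $E$.

The curve $E$ is defined over $\QQ$ in the coordinates
$\operatorname{Re}\xi$, $\operatorname{Im}\xi/\sqrt3$ and $Y$. It has
six rational points with $\xi^3=1$, $Y=\pm(1-\sigma)$, and three with
$\xi^3=w^3$, $Y=0$. An elliptic curve over $\QQ$ with complex
multiplication has at most six rational torsion points \cite{Olson}, so
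$E(\QQ)$ is infinite. Take a component of $E(\RR)$ through a point with
$\xi=1$. Rational points are dense in it. On it $G\ge0$, and $G$ changes
sign at $w^2>1$, so $\sigma\rho\le\sigma w^2<1$. We obtain a closed
curve in $\HH$ in which CM points are dense.

The function field of $E$ is obtained from that of $C$ by adjoining
$\sqrt{Q/a^2}$. A branch point $z$ of $E\to C$ would have $k_z$ odd. By
Lemma \ref{local}, $\Phi$ would have a pole of order at least two at
$z$, and its pullback to $E$ would have a pole. So $E\to C$ is
unramified, $C$ has genus one, and \eqref{one} holds. Hence CM points
are equidistributed on each of these closed curves. Since
$\sigma w^2\to0$ as $n\to\infty$, their diameters tend to zero, and they
fall into infinitely many isometry classes.
\end{Exm}

\begin{center}
{\bf Appendix}
\end{center}
The recursion \eqref{rec} gives the following equations for the curves
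of type (iii) of degrees $4$, $8$ and $12$.
\begin{align*}
F_1&=1-2e_1,\\
F_2&=1-10e_1+24e_1^2-32e_2,\\
F_3&=1-28e_1+252e_1^2-224e_2-720e_1^3+1728e_1e_2 .
\end{align*}

\begin{thebibliography}{9}

\bibitem{ARSX} D. Aiken, E. Ross, D. Shvydkoy and H. Xue,
\emph{Boundary CM points and class groups of small exponent},
arXiv:2605.26020.

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and
half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988),
73--90.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur
abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73}
(1983), 349--366.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine Geometry:
An Introduction}, Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem{Langer} J. C. Langer, \emph{On meromorphic parameterizations
of real algebraic curves}, J. Geom. \textbf{100} (2011), 105--128.

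\bibitem{Olson} L. D. Olson, \emph{Points of finite order on elliptic
curves with complex multiplication}, Manuscripta Math. \textbf{14}
(1974), 195--205.

\bibitem{RX} E. Ross and H. Xue, \emph{Equidistribution of CM points
and RM curves}, arXiv:2605.28614.

\bibitem{Serret} J.-A. Serret, \emph{M\'emoire sur la repr\'esentation
g\'eom\'etrique des fonctions elliptiques et ultra-elliptiques},
J. Math. Pures Appl. \textbf{10} (1845).

\bibitem{Tam} M. Tamiozzo, \emph{Special curves in modular surfaces},
arXiv:2105.11047.

\end{thebibliography}
\end{document}
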